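\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\s{\mathfrak s}
\def\u{\mathcal U}
\def\v{\mathcal V}
\def\hH{\widehat H}
\def\gPL{g_{\mathrm{PL}}}
\def\id{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}

\title{Knots of every PL genus in a fixed homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a homology sphere that bounds a homology ball and is not an L-space. We show that every nonnegative integer is the PL genus of a knot in $Y$, where the genus is minimized over all homology balls bounded by $Y$. This follows from a theorem about arbitrary homology spheres $Y$. For each $g$ there is a knot in $Y$ such that any homology cobordism containing a cobordism of genus at most $g$ from that knot embeds the Heegaard Floer homology of $Y$ as a summand of that of the other end.
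\end{abstract}

\maketitle

\section{Introduction}

The cone on a knot in $S^3$ is a piecewise-linear (PL) disk in the 4-ball. (Our PL surfaces are oriented and need not be locally flat.) Other homology spheres behave differently. Akbulut \cite{Ak} found a knot in the boundary of a contractible 4-manifold that bounds no PL disk in it. Levine \cite{Le} found such a knot that bounds no PL disk in any homology ball with the same boundary. If $Y$ bounds an integer homology ball and $K\subset Y$ is a knot, let $\gPL(Y,K)$ be the least genus of a PL surface bounded by $K$ in any such ball.

Hom, Stoffregen and Zhou \cite{HSZ} constructed knots $K_n$ with $\gPL(Y_n,K_n)\ge n-1$, where $Y_n=S^3_{-1}(T_{2n,2n+1})\#-S^3_{-1}(T_{2n,2n+1})$ varies with $n$. Hedden and Raoux \cite{HR} then obtained unbounded genus in a fixed $Y_n$, but only for surfaces in one particular ball. We fix the manifold, allow all balls, and assume only that the reduced Floer homology is nonzero.

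\begin{theorem}\label{thm:main}
Let $Y$ be an integer homology sphere that bounds an integer homology ball and is not an L-space. For every integer $n\ge0$ there is a knot $K\subset Y$ with $\gPL(Y,K)=n$.
\end{theorem}

The theorem applies to each of the manifolds above. It also applies to every boundary of a Mazur manifold other than $S^3$ \cite{CT,HMP}, and to every irreducible toroidal homology sphere that bounds a homology ball \cite{Ef,HRW}. Some hypothesis is necessary, since $\gPL$ vanishes on $S^3$. We do not settle the case of L-spaces other than $S^3$. According to a conjecture of Ozsv\'ath and Szab\'o, the only ones that bound homology balls are connected sums of copies of $\Sigma(2,3,5)\#-\Sigma(2,3,5)$. These bound no contractible manifold \cite{Ta}. So the conjecture would imply that Theorem \ref{thm:main} covers every boundary of a contractible 4-manifold except $S^3$.

Removing a ball that contains the singular points turns a PL surface into a smooth cobordism of the same genus to a knot in $S^3$; see \cite[Theorem A.1]{HLL} and \cite[Section 1]{HSZ}. Our lower bound holds for cobordisms to any homology sphere.

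\begin{theorem}\label{thm:cob}
Let $Y$ be any integer homology sphere and let $g\ge0$. There is a knot $K\subset Y$ with the following property. Suppose that $(W,S)\colon(Y,K)\to(Y',K')$ is a cobordism of pairs, where $Y'$ is an integer homology sphere, $W$ is a rational homology cobordism, and $S$ is connected of genus at most $g$. Then $HF^-(Y)$ and $\widehat{HF}(Y)$ are isomorphic to direct summands of $HF^-(Y')$ and $\widehat{HF}(Y')$.

In particular, if $Y$ is not an L-space, there is no such cobordism from $(Y,K)$ to a knot in $S^3$.
\end{theorem}

To our knowledge this is new even for $g=0$. The conclusion is the one known for ribbon homology cobordisms \cite{DLVW}; here it is forced by the knot.

As in \cite{HSZ}, we compose Zemke's map for the cobordism with the map for its reverse, and study the resulting endomorphism. We construct $K$ so that this endomorphism must be invertible. The construction has two ingredients.
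\begin{enumerate}
\item Every 3-manifold is surgery on a generalized L-space link, by a theorem of Agol \cite{Ag}. This lets us induct on the components of the link.
\item Adding suitable knots near one surgery curve separates the terms of its mapping cone formula by large gaps in filtration. The order of these terms changes as the filtration is varied. This forces an endomorphism to act on all of them in the same way.
\end{enumerate}
The varying filtration is the one underlying the invariant $\Upsilon$ \cite{OSS}. We use cables to magnify filtration gaps, as in \cite{Ch,HR}. The aim of making a doubly filtered object indecomposable by tying its pieces together is in the spirit of \cite{BS}.

Section \ref{sec:obs} reduces both theorems to the existence of rigid knots. Section \ref{sec:cone} sets up the induction, and Section \ref{sec:step} proves the inductive step.

\section{Cobordism obstruction}\label{sec:obs}

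Let $\F=\Z/2\Z$. A \emph{complex over} a set $\Pi$ is a finitely generated, free, graded chain complex over $\F[U,U^{-1}]$, with $\deg U=-2$, together with a homogeneous basis and a function $\phi_x\colon\Pi\to\mathbb R$ for each basis element $x$. A map $f$ is \emph{filtered} if $\phi_y-m\le\phi_x$ whenever $U^my$ occurs in $f(x)$. The differential is required to be filtered, and $\simeq$ denotes filtered homotopy equivalence. The functions $\phi_x$ add under tensor product. We write $C\{\psi\}$ for the result of adding $\psi$ to every $\phi_x$.

Suppose that $\Pi$ has a coordinate $\theta\ge0$. A map has \emph{error $e$} if it satisfies the weaker inequality $\phi_y-m\le\phi_x+e\theta$. An \emph{$e$-equivalence} is a degree zero homotopy equivalence in which both maps and both homotopies have error $e$. Conjugating by it increases errors by at most $2e$. The \emph{height} of $x$ is $\eta_x=\phi_x-\frac12\gr(x)$. For a map $f$ of degree zero and error $e$,
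\begin{equation}\label{eq:height}
U^my\text{ occurs in }f(x)\quad\Longrightarrow\quad\eta_y\le\eta_x+e\theta .
\end{equation}

Let $C$ be a complex over an interval $[0,\theta_0]$, with all $\phi_x(0)\in\Z$. Let $C^-$ be the $\F[U]$-subcomplex generated by the elements $U^{\phi_x(0)}x$, which have degrees $-2\eta_x(0)$. Set
\[
H^\infty(C)=H_*(C),\qquad \hH(C)=H_*(C^-/UC^-).
\]
Maps of any error preserve $C^-$. Up to homotopy, $C^-$ has a \emph{minimal model}, whose generators lie in the degrees where $\hH(C)$ is nonzero.

\begin{definition}
A complex $C$ over $[0,1]$ is \emph{$g$-rigid} if every chain map $\rho\colon C\to C$ of degree zero and error $g$ that vanishes on $H^\infty(C)$ is nilpotent on $\hH(C)$.
\end{definition}

Let $L$ be an oriented link in a rational homology sphere $Z$, and let $\s$ be a spin$^c$ structure on $Z$. The link Floer complex \cite{OSlink,Z1} is free over a polynomial ring with variables $\u_i,\v_i$ for each component $L_i$. It has a Maslov grading $\gr=\gr_{\mathbf w}$ and Alexander gradings $A_i$, which we shift to be integral. Set $\v_i=1$ and $\u_i=U$, invert $U$, and put
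\[
\phi_x=\sum_i\xi_iA_i(x),\qquad \xi_i\in[0,1].
\]
This defines a complex $C(Z,L,\s)$ over the cube $[0,1]^L$. Maps over the polynomial ring that preserve the Alexander gradings become filtered maps. Indeed, a term $\prod\u_i^{a_i}\v_i^{b_i}y$ in $f(x)$ has $A_i(y)-A_i(x)=a_i-b_i\le a_i$. For a knot $K$ in an integer homology sphere $Y$, we obtain a complex $C(Y,K)$ over $[0,1]$, with coordinate $\theta$, and $C(Y,K)^-=CF^-(Y)$.

The later sections prove the following.

\begin{theorem}\label{thm:rigid}
For every integer homology sphere $Y$ and every $g\ge0$, there is a knot $K\subset Y$ such that $C(Y,K)$ is $g$-rigid.
\end{theorem}

The only four-dimensional input is the next result.

\begin{theorem}[{\cite{Z1}, \cite[Theorem 1.4]{Z2}}]\label{thm:zemke}
Let $(W,S)\colon(Y,K)\to(Y',K')$ be a cobordism between knots in integer homology spheres, with $W$ a rational homology cobordism and $S$ connected of genus $g$. There is a chain map $C(Y,K)\to C(Y',K')$ of degree zero and error $g$ that is an isomorphism on $H^\infty$.
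\end{theorem}

This is Zemke's map of bigrading $(0,-2g)$, for any spin$^c$ structure on $W$. Setting $\v=1$ turns it into the usual cobordism map, which is an isomorphism on $HF^\infty$ by \cite[Theorem 9.6]{OSabs}.

\begin{proof}[Proof of Theorem \ref{thm:cob}]
Choose $K$ so that $C(Y,K)$ is $2g$-rigid. Apply Theorem \ref{thm:zemke} to $(W,S)$ and to its reverse. The composite $\pi$ of the two maps has error $2g$, and it is the identity on $H^\infty\cong\F[U,U^{-1}]$. Thus $\id+\pi$ is nilpotent on $\widehat{HF}(Y)$. So $\pi$ is invertible on $\widehat{HF}(Y)$, and hence is a homotopy equivalence of $CF^-(Y)$. It factors through $CF^-(Y')$, which gives the summands. The last assertion follows since $\widehat{HF}(S^3)=\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:cob} there is a knot $K\subset Y$ with $\gPL(Y,K)>n$. Exhaust a Seifert surface for $K$ by nested subsurfaces of genus $0,1,2,\dots$ with connected boundaries. The boundaries form a sequence of knots from the unknot to $K$. Consecutive knots are related by a genus one cobordism in $Y\times[0,1]$, so their PL genera differ by at most one. One of them therefore has PL genus $n$.
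\end{proof}

\section{Preliminaries on the filtered mapping cone formula}\label{sec:cone}

Let $V$ be the complex with generators in degrees $0$ and $-1$, zero differential, and $\phi=0$. We use the following standard facts \cite{OSlink,Z3}.
\begin{enumerate}
\item[(L1)] If $L\ne L_i$, then $C(Z,L,\s)\simeq C(Z,L-L_i,\s)\otimes V$ over the face $\xi_i=0$. We normalize the gradings so that no shift occurs. With the symmetric normalization, $A_j$ would shift by half the linking number of $L_i$ and $L_j$, with a universal sign.
\item[(L2)] Connected sum along a component corresponds to tensor product. The mirror has the dual complex, with $\phi_{x^*}=-\phi_x$. Reversing the orientation of $L_i$ replaces $\xi_i$ by $1-\xi_i$, up to grading shifts and a change of $\s$.
\end{enumerate}
There is a \emph{reduced} model whose basis is a basis of $\widehat{HFL}$. Ni's theorem \cite[Theorem 1.1]{Ni} gives the following.
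\begin{enumerate}
\item[(L3)] Let $\Sigma$ be a connected oriented surface with boundary, properly embedded in the exterior of $L$. Let $w_i$ be its intersection number with the meridian of $L_i$. On a reduced model, the values of $\sum w_iA_i$ lie in an interval of length $-\chi(\Sigma)+\sum|w_i|$.
\end{enumerate}

The first lemma replaces a link with weighted components by a single knot.

\begin{lemma}\label{lem:weights}
Let $K_1,\dots,K_l$ be disjoint knots in $Z-L$, let $w_1,\dots,w_l$ be positive integers, and put $e=l+\sum w_j$. There is a knot $K\subset Z-L$ such that, for each $\s$ and after a shift of $A_K$, the complexes
\[
C(Z,L\cup K,\s)\otimes V^{\otimes l}\quad\text{and}\quad C(Z,L\cup K_1\cup\dots\cup K_l,\s)\otimes V
\]
are $e$-equivalent over $[0,1]^L\times[0,1/\max w_j]$. Here $\xi_K=\theta$ and $\xi_{K_j}=w_j\theta$.
\end{lemma}

\begin{proof}
Take a $(w_j,1)$-cable of each $K_j$. An annulus joins it to the boundary of a smaller tubular neighborhood of $K_j$. Form $K$ by connecting the cables with $l-1$ bands, disjoint from $L$ and from the interiors of the annuli. The annuli and bands form a surface of Euler characteristic $1-l$ in the exterior of $L\cup K\cup\bigcup K_j$. By (L3), after a shift we have $|A_K-\sum w_jA_{K_j}|\le e$ on a reduced model for this link. So the identity is an $e$-equivalence between its restrictions to $(\xi_K,\xi_{K_j})=(\theta,0)$ and to $(\xi_K,\xi_{K_j})=(0,w_j\theta)$. Now apply (L1).
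\end{proof}

Suppose that $C$ has a distinguished coordinate $\xi$, and that each $\phi_x$ is affine in $\xi$ with constant slope. Let $C\br{\alpha,\beta}$ be the complex over the remaining coordinates with functions $\max_{\alpha\le\xi\le\beta}\phi_x$. The endpoints may depend on $\theta$. Write $C\br\alpha=C\br{\alpha,\alpha}$. These operations do not increase the error of a map.

In the next statement, $\xi$ is the coordinate of the surgery curve $c$.

\begin{theorem}[\cite{OSrat,MO,Z4}]\label{thm:cone}
Let $c\subset Z$ be a knot with a longitudinal framing of rational self-linking $\lambda\neq0$, and let $Z'$ be the result of surgery. Let $M\subset Z-c$ be a nonempty link, and let $\mathfrak t$ be a spin$^c$ structure on $Z'$. For all large $\ell$,
\[
C(Z',M,\mathfrak t)\otimes V\simeq\Cone\Big(\bigoplus_{|k|\le\ell}C_k\br{0,1}\xrightarrow{\ \id+h_k\ }\bigoplus_kC_k\br0\Big).
\]
Here $C_k$ is $C(Z,c\cup M,\s_k)$, with an integer $s_k$ subtracted from $A_c$ and with the other gradings shifted. Each $h_k\colon C_k\br1\to C_{k+1}\br0$ is a filtered homotopy equivalence. The second sum is over $-\ell<k\le\ell$ if $\lambda>0$, and over $-\ell\le k\le\ell+1$ if $\lambda<0$.

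The pairs $(\s_k,s_k)$ list the relative spin$^c$ structures of $(Z,c)$ that induce $\mathfrak t$. In particular, $s_k-s_0-k\lambda$ is bounded independently of $k$ and of the framing. These pairs and the grading shifts are unchanged when components are added to $M$.
\end{theorem}

This is the sublink surgery formula of \cite{Z4}, truncated in the usual way. The complexes $C_k\br{0,1}$ and $C_k\br0$ are the usual $A_s$ and $B_s$. The factor $V$ appears because we have identified $\u_c\v_c$ with $\u_i\v_i$ for a component of $M$. These two actions are already homotopic over the full polynomial ring, so the identification tensors each term and each localization map with $V$.

We will cut the interval $[0,1]$ into pieces.

\begin{lemma}\label{lem:cut}
Let $\alpha\le\beta\le\gamma$.
\begin{enumerate}
\item[(a)] The diagonal map is a filtered homotopy equivalence
\[
C\br{\alpha,\gamma}\simeq\Cone\big(C\br{\alpha,\beta}\oplus C\br{\beta,\gamma}\to C\br\beta\big).
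\]
\item[(b)] Suppose that over $\beta\le\xi\le\gamma$ the complex $C$ is $e$-equivalent to one in which all slopes are nonpositive. Then $C\br{\alpha,\gamma}$ is $2e$-equivalent to $C\br{\alpha,\beta}$. The symmetric statement holds for nonnegative slopes over $\alpha\le\xi\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal and the sum give a short exact sequence
\[
0\to C\br{\alpha,\gamma}\to C\br{\alpha,\beta}\oplus C\br{\beta,\gamma}\to C\br\beta\to0.
\]
Lift $x$ to $(x,0)$ if its slope is nonnegative, and to $(0,x)$ otherwise. This splitting of modules is filtered, and so is the complementary retraction. Part (a) follows.

In (b), the second complex $C'$ satisfies $C'\br{\beta,\gamma}=C'\br\beta$. Let $u$ be the composite $C\to C'\to C$, and let $H$ be the homotopy from $u$ to the identity. Then $u\colon C\br\beta\to C\br{\beta,\gamma}$ has error $2e$. The formula $(x,y)\mapsto(Hx+uy,Hy)$ is a contraction of $\Cone(C\br{\beta,\gamma}\to C\br\beta)$ with error $2e$. Cancel this subcomplex from the cone in (a).
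\end{proof}

We now formulate the inductive hypothesis. A \emph{signed link} is a link $L\subset Z$, possibly empty, with a sign on each component. A \emph{corner} $\kappa$ consists of a spin$^c$ structure $\s$, an integer $r\ge0$, and a function $\mu_i$ for each component $L_i$. Either $\mu_i=0$, or, for some integer $s$,
\[
\mu_i(a)=\begin{cases}\max(0,a-s)&\text{if $L_i$ is positive,}\\ \min(0,a-s)&\text{if $L_i$ is negative.}\end{cases}
\]
For a nonempty link $M\subset Z-L$, let $C_\kappa(M)$ be $C(Z,L\cup M,\s)\otimes V^{\otimes r}$, regarded as a complex over $[0,1]^M$ with
\[
\phi_x=\sum_{i\in L}\mu_i(A_i(x))+\sum_{j\in M}\xi_jA_j(x).
\]
A nonzero $\mu_i$ is the maximum or minimum of $\xi_i(a-s)$ over $\xi_i\in[0,1]$. So passing to a corner does not increase errors, and the results above pass to corners.

\begin{definition}
A signed link $(Z,L)$ is \emph{good} if, for every $g$ and every finite set of corners, there is a knot $K\subset Z-L$ such that $C_\kappa(K)$ is $g$-rigid for all $\kappa$ in the set.
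\end{definition}

Rigidity is preserved by dualizing. By (L2), a signed link is therefore good if and only if its mirror, with all signs reversed, is good.

A signed link in $S^3$ is a \emph{generalized L-space link} if all integer surgeries with sufficiently large coefficients of the given signs are L-spaces.

\begin{proposition}\label{prop:base}
Generalized L-space links are good.
\end{proposition}

\begin{proof}
Let $O$ be a split unknot. We claim that $H_*(C_\kappa(O)^-)$ is free over $\F[U]$ for every corner $\kappa$. If so, an endomorphism that vanishes on $H^\infty$ is null-homotopic on $C_\kappa(O)^-$, and $O$ is the required knot.

For this fixed link, we may replace a function $\mu_i=0$ by a nonzero one with $|s|$ large. Let $c$ be a positive component, with $\mu_c(a)=\max(0,a-s)$. Apply Theorem \ref{thm:cone} with $\lambda\gg0$ and $(\s_0,s_0)=(\s,s)$. For $k>0$ all slopes of $C_k$ are negative, and for $k<0$ they are all positive. So the cone collapses to $C_0\br{0,1}$. Thus $C_\kappa(O)$ is equivalent to a corner complex for the remaining components in the surgered manifold. Mirroring gives the same conclusion for a negative component and $\lambda\ll0$.

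Treating each component in turn, we identify $C_\kappa(O)^-$ with a direct sum of shifted copies of $CF^-$ of an L-space, in one spin$^c$ structure. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:present}
Every homology sphere $Y$ is integer surgery on a generalized L-space link $L_1\cup\dots\cup L_m$ such that, for each $j$, the surgery on $L_1\cup\dots\cup L_j$ is a rational homology sphere.
\end{lemma}

\begin{proof}
By \cite[Section 4]{Ag}, $Y$ is surgery on a generalized L-space link $J_1\cup\dots\cup J_l$, with coefficients $a_1,\dots,a_l\in\mathbb Q$. Let $\Delta$ be the determinant of the linking matrix as a function of its diagonal entries. Choose integers $n_1,\dots,n_l$ for which the leading principal minors and the numbers $\Delta(a_1,\dots,a_j,n_{j+1},\dots,n_l)$ are nonzero. This is possible because each of them is a nonzero polynomial in the $n_i$.

First perform the $n_i$-surgeries in order. Then, for $j=1,\dots,l$, change the slope on $J_j$ from $n_j$ to $a_j$, as follows. With the other slopes fixed, only one slope on $J_j$ gives positive $b_1$. The Farey graph remains connected when a vertex is deleted, so some path from $n_j$ to $a_j$ avoids that slope. Realize this path by successive integer surgeries on a chain of unknots. The first is a meridian of $J_j$, and each later one is a meridian of its predecessor.

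Give the new components arbitrary signs. Large surgeries on the enlarged link are surgeries on $\bigcup J_i$ with large rational coefficients of the original signs. In that region $\Delta$ has no zeros. By \cite[Proposition 2.1]{OSlens}, L-space fillings at two consecutive integers then give L-space fillings at all rationals between them. Applying this to one component at a time shows that the enlarged link is a generalized L-space link.
\end{proof}

The inductive step is proved in the next section.

\begin{proposition}\label{prop:step}
Suppose that $(Z,c\cup L)$ is good, and that a rational homology sphere $Z'$ is obtained by longitudinal surgery on $c$. Then $(Z',L)$ is good.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Start with the link in Lemma \ref{lem:present}, which is good by Proposition \ref{prop:base}. Apply Proposition \ref{prop:step} to its components in order. We conclude that $(Y,\emptyset)$ is good. Now take the corner with $r=0$.
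\end{proof}

\section{Twisted annuli along a surgery curve}\label{sec:step}

This section proves Proposition \ref{prop:step}. The following links let us add prescribed piecewise linear functions to the filtration of a mapping cone.

\begin{lemma}\label{lem:annuli}
For each $a\in\Z$ there are two-component links $R_a,R_a'\subset S^3$, with unknotted first component, that have the following property. Write $(\xi,\zeta)$ for the two coordinates. After a shift of the second Alexander grading, their complexes are equivalent to
\[
V\{a\min(\xi,\zeta)\}\quad\text{and}\quad V\{a\max(0,\xi+\zeta-1)\},
\]
respectively, over each of the two triangles on which the function is affine. The maps and homotopies raise $\phi$ by at most $2\zeta$.
\end{lemma}

\begin{proof}
Consider the oriented boundary of an unknotted twisted annulus, with a reduced model and symmetric Alexander gradings. By (L3), $|A_1+A_2|\le1$. By (L1), the complex is equivalent to $V\{t\xi\}$ over the edge $\zeta=0$ and to $V\{t\zeta\}$ over the edge $\xi=0$. Here $2t$ is the linking number up to a universal sign, so we can arrange that $2t=-a$.

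For $\xi\ge\zeta$ we have $|\phi_x(\xi,\zeta)-\phi_x(\xi-\zeta,0)|\le\zeta$. For $\xi\le\zeta$ we have $|\phi_x(\xi,\zeta)-\phi_x(0,\zeta-\xi)|\le\xi\le\zeta$. So over each triangle the complex is equivalent to $V\{t|\xi-\zeta|\}$, with the stated bound. Since $t|\xi-\zeta|=t\xi+t\zeta+a\min(\xi,\zeta)$, shifting the Alexander gradings gives $R_a$.

Reversing the first component of $R_{-a}$ gives $R_a'$, because $\min(1-\xi,\zeta)=\zeta-\max(0,\xi+\zeta-1)$.
\end{proof}

By mirroring, assume that $c$ is positive. Let $\lambda\ne0$ be its framing. Fix $g$ and a finite set of corners of $(Z',L)$. Each choice below asks that a number be large, or that a knot be rigid for a finite list of corners. So the choices can be made for the whole set at once, and we describe them for one corner $\kappa$.

For a link $M\subset Z-(c\cup L)$, apply Theorem \ref{thm:cone} to $L\cup M$ and pass to the corner $\kappa$. Denote the resulting terms by $C_k(M)$. They are complexes over the coordinate $\xi$ of $c$ and the coordinates of $M$. If $M$ is a knot, then $C_k(M)\br0$ and $C_k(M)\br{0,1}$ are, up to shifts, the complexes of corners of $(Z,c\cup L)$. These corners do not depend on $M$.

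We choose, in this order, integers $b_0$ and $b$, a knot $K_0$, an integer $p$, a knot $K_1$, and integers $d$ and $N$. A constant is \emph{absolute} if it depends on none of the data. We write $\approx$ for $e$-equivalence with $e$ absolute.

\subsection{The range of the cone}
Our link $M$ will have six components, whose coordinates will be multiples of $\theta$. By (L1), the graded vector spaces
\[
\mathsf A_k=\hH(C_k(M)\br{0,1}),\qquad\mathsf B_k=\hH(C_k(M)\br0)
\]
do not depend on this link.

There are finitely many spin$^c$ structures on $Z$, and each $\mu_i$ is 1-Lipschitz. So at $\theta=0$ there are models in which the heights of $C_k\br0$ lie in an interval of length independent of $k$. Moving $\xi$ from $0$ to $1$ changes each height by $-s_k$ plus a bounded amount. Also, $h_k$ is an equivalence between complexes with nonzero homology. Hence there are numbers $\delta_k$ such that $\delta_{k+1}-\delta_k-2\lambda k$ is bounded, $\mathsf B_k$ is supported within a bounded distance of $\delta_k$, and $\mathsf A_k$ is supported within a bounded distance of $\min(\delta_k,\delta_{k+1})$.

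At $\theta=0$ the cone can be truncated independently of $M$. So its $\hH$ lies in a range of degrees independent of $M$. Fix a bounded interval $I$ containing all degrees within distance $2$ of this range or of the support of $\mathsf B_0$. Since $\delta_k$ grows like $\lambda k^2$, we can choose $b_0$ and then $b\ge b_0+3$ with the following properties.
\begin{enumerate}
\item[(B1)] For $|k|>b_0$, the spaces $\mathsf A_k$ and $\mathsf B_k$ lie at least two degrees below $I$ if $\lambda<0$, and at least two degrees above $I$ if $\lambda>0$.
\item[(B2)] For each $j$ with $0<|j|\le b_0$, there is a $k$ with $|k|,|k+j|\le b-3$ such that $\mathsf B_{k+j}$ lies strictly below $\mathsf B_k$.
\end{enumerate}

\subsection{The knot}
Since $(Z,c\cup L)$ is good, there is a knot $K_0$ such that
\begin{equation}\label{eq:K0}
C_k(K_0)\br0\otimes V^{\otimes6}\ \text{ and }\ C_k(K_0)\br{0,1}\otimes V^{\otimes6}\ \text{ are $3$-rigid for }|k|\le b.
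\end{equation}
Fix models for these $C_k(K_0)$, and let $a_0$ bound the absolute values of their slopes in $\xi$. Choose $p\ge8$ large compared with $g$ and $a_0$. Let $K_1$ be the knot obtained by applying Lemma \ref{lem:weights} to $K_0$ with weight $p$, in the complement of $c\cup L$. Fix models for the $C_k(K_1)$.

From now on, $O(1)$ denotes a quantity bounded in terms of the choices made so far. Choose $d$ large compared with all such quantities, set $n=3bd$, and then choose $N$ large compared with everything else.

Form the connected sum of $c$ with the first components of the five links below. This leaves $c$ unchanged and adds five knots to its complement, with the indicated weights.
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
\text{link}&R_{2N-n}&R_{n-2N}&R_N&R'_{3n+d-N}&R'_{-n}\\
\text{weight }w_j&1&2&3&1&4
\end{array}
\]
Let $M$ consist of these five knots and $K_1$, which has weight $1$. Let $K\subset Z'-L$ be the knot that Lemma \ref{lem:weights} associates to $M$. We will show that $C_\kappa(K)$ is $g$-rigid.

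Restrict to $0\le\theta\le\frac14$, with each coordinate of $M$ equal to its weight times $\theta$. Let $X$ be the mapping cone formed from the complexes $C_k=C_k(M)$, with $\ell>b$. By Lemma \ref{lem:weights} and Theorem \ref{thm:cone},
\[
C_\kappa(K)\otimes V^{\otimes6}\approx X.
\]
An endomorphism of $C_\kappa(K)$, tensored with the identity, gives one of $X$. So let $\rho$ be a degree zero chain endomorphism of $X$ that vanishes on $H^\infty$ and whose error is $g$ plus an absolute constant. It suffices to show that $\rho$ is nilpotent on $\hH(X)$.

\subsection{Wells and ridges}
Let $G_j$ be the complex of the $j$th link, with $\zeta=w_j\theta$. By (L2),
\[
C_k=\big(C_k(K_1)\otimes G_1\otimes\dots\otimes G_5\big)\{\nu_k\theta\}
\]
for constants $\nu_k$, where we may take $\nu_0=0$. By Lemma \ref{lem:annuli}, we have $G_1\otimes\dots\otimes G_4\approx V^{\otimes4}\{\Phi\}$ over each of the five strips between the lines $\xi=0,\theta,2\theta,3\theta,1-\theta,1$. The function $\Phi$ is affine on each strip, with the following values.
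\[
\begin{array}{c|cccccc}
\xi&0&\theta&2\theta&3\theta&1-\theta&1\\\hline
\Phi&0&N\theta&n\theta&(N+n)\theta&(N+n)\theta&(4n+d)\theta
\end{array}
\]
Its slopes are $N$, $n-N$, $N$, $0$ and $3n+d-N$. Similarly, $G_5\approx V\{\Phi'\}$ on either side of the line $\xi=1-4\theta$, where
\[
\Phi'=-n\max(0,\xi+4\theta-1).
\]

The sum $\Phi+\Phi'$ is $0$ at $\xi=0$ and $d\theta$ at $\xi=1$. At $\theta=\frac14$, the equivalent complexes $C_k\br1$ and $C_{k+1}\br0$ thus have models with heights $\frac14(\nu_k+d)+O(1)$ and $\frac14\nu_{k+1}+O(1)$. Their homology is nonzero, so \eqref{eq:height} gives
\[
\nu_k=kd+O(1)\qquad(|k|\le b).
\]

Cut each $C_k\br{0,1}$ at $\xi=2\theta$, using Lemma \ref{lem:cut}(a). This rewrites $X$ as the cone of a map $D\colon\mathcal E\to\mathcal W$. Here $\mathcal W$ is the sum of the \emph{wells}
\[
P_k=C_k\br0,\qquad Q_k=C_k\br{2\theta},
\]
and $\mathcal E$ is the sum of the \emph{ridges}
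\[
E_k=C_k\br{0,2\theta},\qquad F_k=C_k\br{2\theta,1}.
\]
We call all of these \emph{cells}, of \emph{index} $|k|$. The map $D$ is the zigzag
\[
\cdots\to P_k\leftarrow E_k\to Q_k\leftarrow F_k\to P_{k+1}\leftarrow\cdots,
\]
and every arrow is an isomorphism on $H^\infty$. The zigzag ends in wells if $\lambda<0$, and in ridges if $\lambda>0$. Up to the degree shift in the cone, $\hH(F_k)=\mathsf A_k$, and the other three cells have $\hH=\mathsf B_k$.

For $|k|\le b$, put $C_k'=(C_k(K_1)\otimes G_5\otimes V^{\otimes4})\{\nu_k\theta\}$. The nonzero slopes of $\Phi$ dominate all slopes of $C_k'$, by the choice of $N$. Lemma \ref{lem:cut}(b) therefore gives
\begin{equation}\label{eq:models}
\begin{aligned}
P_k&\approx C_k'\br0,&E_k&\approx C_k'\br\theta\{N\theta\},\\
Q_k&\approx C_k'\br{2\theta}\{n\theta\},\qquad&F_k&\approx C_k'\br{3\theta,1-\theta}\{(N+n)\theta\}.
\end{aligned}
\end{equation}
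Replace the cells of index at most $b$ by these models. Replace each other cell by the minimal model of its $\F[U]$-complex, retaining only the filtration at $\theta=0$.

To carry out the replacement, let $f$ be the map from the cells to their models, $f'$ its homotopy inverse, and $H$ the homotopy from $f'f$ to the identity. The new complex is $\Cone(fDf')$. The maps $f+fDH$ and $f'+HDf'$ are inverse homotopy equivalences between it and $X$. Conjugate $\rho$ by them, and keep the same notation.

The map $D$ changes $k$ by at most one. Hence the blocks of $\rho$ between cells of index at most $b-1$ still have error $g$ plus an absolute constant. So do the blocks from wells to ridges of index at most $b$. At $\theta=\frac14$, the heights of these wells are bounded independently of $N$, while those of the ridges are $N/4$ plus a quantity bounded independently of $N$. By \eqref{eq:height},
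\begin{equation}\label{eq:noup}
\text{$\rho$ has no component from a well to a ridge, among cells of index $\le b$.}
\end{equation}
It follows that the blocks of $\rho$ between two wells, or between two ridges, of index at most $b-1$ are chain maps. It also follows that $D\rho=\rho D$ holds on $H^\infty$ for each component from a ridge to a well of index at most $b-2$.

We now simplify \eqref{eq:models} in two ranges of $\theta$.

First let $0\le\theta\le1/p$, so that $3\theta\le1-4\theta$. On the strip $1-4\theta\le\xi\le1-\theta$, the slope $-n$ of $\Phi'$ dominates the slopes of $C_k(K_1)$. Lemma \ref{lem:cut}(b) removes this strip from $F_k$. Everywhere else in \eqref{eq:models} we have $\Phi'=0$. Up to adding multiples of $\theta$, the cells $P_k,Q_k,E_k,F_k$ are therefore $\approx$ to
\begin{equation}\label{eq:early}
C_k(K_1)\br0,\quad C_k(K_1)\br{2\theta},\quad C_k(K_1)\br\theta,\quad C_k(K_1)\br{3\theta,1-4\theta},
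\end{equation}
each tensored with $V^{\otimes5}$.

Next let $\theta=\frac14$. Then the interval $[3\theta,1-\theta]$ is a point, and $G_5\approx V\{-n\xi\}$.

In these two sets of models, all heights in a cell have the following values, up to $O(1)$.
\[
\begin{array}{c|cccc}
&P_k&Q_k&E_k&F_k\\\hline
p\,\eta(1/p)&kd&kd+n&kd+N&kd+N+n\\
4\,\eta(1/4)&kd&kd-n&kd+N-n&kd+N-2n
\end{array}
\]
Thus the two kinds of wells exchange order, and so do the two kinds of ridges. Recall that $n=3bd$ and that $d$ is large. From \eqref{eq:height} we obtain two facts about cells of index at most $b-1$.
\begin{enumerate}
\item[(T1)] Order the wells, and separately the ridges, by the first row of the table. A block of $\rho$ from a cell to a strictly higher one is null-homotopic over $\F[U]$.
\item[(T2)] All blocks $P_k\to Q_{k'}$, $Q_k\to P_{k'}$, $E_k\to F_{k'}$ and $F_k\to E_{k'}$ vanish on $H^\infty$.
\end{enumerate}
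In (T2), the first and third blocks vanish by the first row of the table. The second and fourth vanish by the second row.

\subsection{The diagonal blocks}
Write $\rho^P_{k',k}$ for the map $H^\infty(P_k)\to H^\infty(P_{k'})$ induced by $\rho$, and similarly for the other cells.

\begin{lemma}\label{lem:zero}
For each cell of index at most $b_0$, the diagonal block of $\rho$ vanishes on $H^\infty$.
\end{lemma}

\begin{proof}
Let $|k|,|k'|\le b-3$. Consider the components $E_k\to P_{k'}$, $E_k\to Q_{k'}$, $F_k\to Q_{k'}$ and $F_k\to P_{k'+1}$ of the identity $D\rho=\rho D$. By (T2), they show that the five maps
\[
\rho^P_{k',k},\quad\rho^E_{k',k},\quad\rho^Q_{k',k},\quad\rho^F_{k',k},\quad\rho^P_{k'+1,k+1}
\]
are identified with one another by the isomorphisms in the zigzag. So whether they vanish depends only on $j=k'-k$.

Suppose that $0<|j|\le b_0$, and take $k$ as in (B2). There is no nonzero degree zero map from the minimal model of $P_k^-$ to that of $P_{k+j}^-$. Hence all the maps with this value of $j$ vanish.

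It remains to treat $j=0$. Suppose first that $\lambda<0$. The zigzag ends in wells, so the inclusion $P_0\to X$ is an isomorphism on $H^\infty$. The module $H^\infty(P_0)$ is generated by cycles $z\in P_0^-$ with degrees in $I$. By (B1), $\rho(z)$ has no component in a cell of index greater than $b$. By \eqref{eq:noup}, it has no component in any other ridge. So it is a sum of cycles in wells of index at most $b$.

The components of index greater than $b_0$ are boundaries, by (B1). The remaining components outside $P_0$ vanish in $H^\infty$, by (T2) and the previous paragraph. Thus $[\rho(z)]=\rho^P_{0,0}[z]$ in $H^\infty(X)$. Since $\rho$ vanishes on $H^\infty(X)$, we get $\rho^P_{0,0}=0$.

If $\lambda>0$, the projection $X\to E_0$ is an isomorphism on $H^\infty$. Apply the same argument to the dual complex, in which the ridges form the subcomplex and the cells of large index lie in low degrees. This gives $\rho^E_{0,0}=0$. In both cases, all the maps with $j=0$ vanish.
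\end{proof}

\begin{lemma}\label{lem:nil}
For each cell of index at most $b_0$, the diagonal block of $\rho$ is nilpotent on $\hH$.
\end{lemma}

\begin{proof}
Restrict to $0\le\theta\le1/p$, transfer the block to its model \eqref{eq:early}, and tensor with $V$. By Lemma \ref{lem:weights}, $C_k(K_1)\otimes V$ is $(p+1)$-equivalent to $C_k(K_0)\otimes V$, where the coordinate of $K_0$ is $p\theta$.

Each endpoint in \eqref{eq:early} is within $4\theta$ of $0$ or $1$. Moving the endpoints there changes each function $\phi_x$ of $C_k(K_0)$ by at most $4a_0\theta$. We obtain an endomorphism of one of the complexes in \eqref{eq:K0}. Its error is at most
\[
g+e+2(p+1)+8a_0,
\]
with $e$ absolute. By the choice of $p$, this is at most $3p$. In the coordinate $p\theta\in[0,1]$, the error is therefore at most $3$. The endomorphism vanishes on $H^\infty$ by Lemma \ref{lem:zero}, so it is nilpotent on $\hH$ by \eqref{eq:K0}.
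\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $i$ be a degree in which $\hH(X)$ is nonzero. By (B1), in degrees $i-1$, $i$ and $i+1$ the complex $X^-/UX^-$ has generators only in cells of index at most $b$. By \eqref{eq:noup}, $\rho$ preserves the subcomplex of wells in these degrees. So $\rho$ acts on the exact sequence
\[
\hH_i(\mathcal W)\to\hH_i(X)\to\hH_i(\mathcal E),
\]
where $\mathcal E$ carries its grading in the cone. By (B1), only cells of index at most $b_0$ contribute to the outer terms. On each outer term, $\rho$ is triangular by (T1), and its diagonal blocks are nilpotent by Lemma \ref{lem:nil}. Hence $\rho$ is nilpotent on $\hH_i(X)$ for every $i$. Thus $C_\kappa(K)$ is $g$-rigid, and $(Z',L)$ is good.
\end{proof}

\end{document}
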